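\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\uth}{\underline{\theta}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\uom}{\underline{\omega}}

\begin{document}
\title{Generating analytic vacuum spacetimes from colliding gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every real-analytic four-dimensional vacuum spacetime is, locally at each of its points, the outcome of a collision of two impulsive gravitational waves in flat space. Neither symmetry nor null matter is needed. Adding two null dust shells of positive energy gives every analytic Einstein space, with any cosmological constant. For the $\gamma$-metric the matter-free waves are found explicitly. The vacuum statement fails generically in five or more dimensions, and also in four if either wavefront is required to be plane.
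\end{abstract}

\maketitle

\section{Introduction}

Gravity acts as its own source. Two gravitational waves that meet in empty space therefore leave behind a field that neither of them carried, and general relativity (GR) has a purely classical way of creating new geometry. The first exact descriptions of this process are due to Khan and Penrose \cite{KP} and Szekeres \cite{Sz}. It was later found that suitable plane waves produce parts of the Schwarzschild, Kerr and C-metrics \cite{CX,FI,GH}, and that collisions accompanied by null shells can produce a cosmological constant \cite{BH}. Halilsoy and Memari \cite{HM} extended the list to the time-dependent part of the Zipoy--Voorhees $\gamma$-metric \cite{ZV}, using null matter together with gravitational waves. They asked whether all meaningful spacetimes arise from collisions, and suggested plane wave limits \cite{Pen} as the incoming waves.

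All these examples have two commuting spacelike Killing vectors. Without symmetry, Luk and Rodnianski \cite{LR} proved existence and uniqueness for the collision of two given impulsive waves, and Li \cite{Li} has recently produced outer trapped surfaces from colliding beams. In those works the incoming waves are prescribed and the outcome is derived. Characteristic gluing \cite{ACR} does prescribe data at both ends, but joins them through a null segment of finite length. We know of no earlier general solution of the inverse problem, in which the whole metric immediately after the collision is prescribed.

In this paper we solve that problem locally for all analytic vacuum metrics in four dimensions. These include every stationary vacuum field wherever its Killing vector is timelike \cite{MzH}. The idea is to let the wavefronts be curved. The absence of matter imposes seven conditions on the surface where the waves meet, and in four dimensions the choice of that surface provides exactly seven functions. We prove that the resulting equations can always be solved, and then construct the incoming waves. The signature is $(-+\cdots+)$ and $\Theta$ is the unit step function.

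Section II removes the null matter from the $\gamma$-metric collision. Section III states and proves the general theorem. Section IV shows that curved fronts and four dimensions are both necessary, and Section V contains our conclusion and discussion.

\section{The example of the $\gamma$-metric}

\subsection{The line element}

The vacuum metric considered in \cite{HM} is
\begin{equation}
ds^{2}=-\frac{4}{f}(1-\eta^{2})^{\gamma^{2}}(\eta^{2}-\mu^{2})^{1-\gamma^{2}}du\,dv+\frac{(1-\eta^{2})(1-\mu^{2})}{f}dx^{2}+f\,dy^{2},\label{gamma}
\end{equation}
where $f=[(1-\eta)/(1+\eta)]^{\gamma}$, $\eta=\sin(u+v+c_{1})$ and $\mu=\sin(v-u+c_{2})$. The interaction region is $u,v\geq0$, $u+v<\pi/2-c_{1}$. The substitution $u\to u\Theta(u)$, $v\to v\Theta(v)$ puts kinks in the transverse area element, and these are null shells with densities proportional to $\tan c_{1}\mp\tan c_{2}$. We take $|c_{2}|<c_{1}<\pi/2$, so that both densities would be positive, and obtain the same interaction region with no shells.

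The coordinates
\begin{equation}
U=\frac{\cos(c_{1}-c_{2})-\cos(2u+c_{1}-c_{2})}{2\cos c_{1}\cos c_{2}},\qquad
V=\frac{\cos(c_{1}+c_{2})-\cos(2v+c_{1}+c_{2})}{2\cos c_{1}\cos c_{2}}
\end{equation}
map this region analytically onto the triangle $U,V\geq0$, $W\equiv1-U-V>0$. After constant rescalings of $x$ and $y$, (\ref{gamma}) becomes
\begin{equation}
ds^{2}=-2e^{2(k-\psi)}dU\,dV+W^{2}e^{-2\psi}dx^{2}+e^{2\psi}dy^{2},\label{ER}
\end{equation}
with $\psi=\psi_{\gamma}\equiv\frac12\ln[f/f(0,0)]$. We write $k_{0}$ for the value of $k$ at the origin. The vacuum equations for (\ref{ER}) are
\begin{equation}
2W\psi_{UV}=\psi_{U}+\psi_{V},\qquad dk=-W(\psi_{U}^{2}\,dU+\psi_{V}^{2}\,dV),\label{EPD}
\end{equation}
and the first is the integrability condition of the second.

\subsection{The colliding waves}

We split $\psi_{\gamma}$ by the Abel transform of Hauser and Ernst \cite{HE}, which Alekseev and Griffiths applied to waves with curved fronts \cite{AG}. Put
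\begin{equation}
\psi_{1}=\int_{0}^{U}\frac{F(t)\,dt}{\sqrt{(U-t)(1-V-t)}},\qquad
F(t)=\frac{\sqrt{1-t}}{\pi}\int_{0}^{t}\frac{\partial_{U}\psi_{\gamma}(t',0)}{\sqrt{t-t'}}\,dt',\label{abel}
\end{equation}
and define $\psi_{2}$ by exchanging the roles of $U$ and $V$. Since $F(t)/\sqrt{t}$ is analytic on $[0,1)$, the substitution $t=U\tau$ shows that $\psi_{1}$ is analytic for $0\leq U<1$, $W>0$, and vanishes at $U=0$. Abel's inversion formula gives $\psi_{1}(U,0)=\psi_{\gamma}(U,0)$. Moreover
\[
2W\partial_{V}\psi_{1}-\psi_{1}=-\int_{0}^{U}F(t)(U-t)^{1/2}(1-V-t)^{-3/2}dt .
\]
The $U$-derivative of the right side is $-\partial_{V}\psi_{1}$, which proves the first equation in (\ref{EPD}).

On $U<1$, $V<1$, $W>0$ we now set $\psi=\Theta(U)\psi_{1}+\Theta(V)\psi_{2}$. The form $dk$ in (\ref{EPD}) is closed in each quadrant, and its tangential components are continuous across the axes. It therefore has a continuous primitive with $k(0,0)=k_{0}$.

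\paragraph{Region I:} $(U<0,\ V<0)$. Here $\psi=0$ and $k=k_{0}$. With $\ell=e^{k_{0}}/\sqrt2$, the functions
\[
T=-\ell W\cosh(x/\ell),\quad X=\ell W\sinh(x/\ell),\quad Y=y,\quad Z=\ell(U-V)
\]
are Minkowski coordinates. The two fronts lie on the imploding cylinders $X^{2}+(Z\pm\ell)^{2}=T^{2}$.

\paragraph{Region II:} $(U>0,\ V<0)$. Here $\psi=\psi_{1}$. This vacuum wave extends to $V\to-\infty$. On its front $\psi_{U}$ jumps by
\[
-\frac{\gamma\cos c_{2}}{\sin(c_{1}-c_{2})\sqrt{1-V}},
\]
so the Weyl tensor is impulsive there.

\paragraph{Region III:} $(U<0,\ V>0)$. This is the opposite wave $\psi=\psi_{2}$, with $U\leftrightarrow V$ and $c_{2}\to-c_{2}$.

\paragraph{Region IV:} $(U>0,\ V>0)$. The functions $\psi_{1}+\psi_{2}$ and $\psi_{\gamma}$ solve the same linear equation and agree on both axes. They coincide on the triangle by uniqueness for the Goursat problem, and so the metric is (\ref{gamma}).

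\medskip
In the Ricci tensor of (\ref{ER}) the operators $\partial_{U}^{2}$ and $\partial_{V}^{2}$ act only on $W$; see (\ref{principal}) below. Since $W$ is smooth, there are no shells. The entire interaction region of \cite{HM} is thus produced by gravitational waves alone.

\section{Emergent vacuum spacetimes from colliding waves}

\subsection{The collision problem}

We now drop all symmetry. In dimension $D=d+2$ we consider the line element
\begin{equation}
ds^{2}=-2e^{h}du\,dv+q_{AB}\pi^{A}\pi^{B},\qquad\pi^{A}=dx^{A}+b^{A}du,\qquad A=1,\dots,d,\label{dn}
\end{equation}
and write $w=(h,b,q)$, $e^{a}=\sqrt{\det q}$, $L=\partial_{v}$ and $N=\partial_{u}-b^{A}\partial_{A}$. The surfaces of constant $(u,v)$ have null second fundamental forms $\chi=\frac12\mathcal{L}_{L}q$ and $\uchi=\frac12\mathcal{L}_{N}q$. Their expansions and normal connection forms are
\begin{equation}
\theta=\partial_{v}a,\qquad\uth=Na-\partial_{A}b^{A},\qquad
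\omega_{A},\,\uom_{A}=\tfrac12\left(\partial_{A}h\mp e^{-h}q_{AB}\partial_{v}b^{B}\right).
\end{equation}
We shall use the standard null structure identities \cite{Chr,GJ}
\begin{align}
R_{LL}&=-L\theta+\theta Lh-|\chi|^{2},\label{ray}\\
R_{LA}&=(\mathcal{L}_{L}\omega)_{A}+\theta\omega_{A}-\partial_{A}(\theta+Lh)+D^{B}\chi_{AB},\label{dam}\\
\tfrac12q^{AB}R_{AB}&=\tfrac12R_{q}+e^{-h}(L\uth+\theta\uth)-D^{A}\omega_{A}-|\omega|^{2},\label{cross}
\end{align}
where $D_{A}$ and $R_{q}$ are the connection and scalar curvature of $q$. Their mirror images, with $L\leftrightarrow N$ and underlined and plain quantities exchanged, also hold. In particular $R_{LL}$ and $R_{LA}$ on $u=0$ depend only on $w|_{u=0}$, and $R_{NN}$ on $v=0$ depends only on $w|_{v=0}$.

The second-order part of $2R_{ij}$ is $g^{kl}(\partial_{i}\partial_{k}g_{jl}+\partial_{j}\partial_{k}g_{il}-\partial_{k}\partial_{l}g_{ij}-\partial_{i}\partial_{j}g_{kl})$. Keeping only the terms with $\partial_{u}^{2}$, $\partial_{u}\partial_{v}$ or $\partial_{v}^{2}$, we find
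\begin{equation}
\begin{aligned}
R_{AB}&\simeq e^{-h}\partial_{u}\partial_{v}q_{AB},&
R_{NA}&\simeq\tfrac12e^{-h}q_{AB}\partial_{u}\partial_{v}b^{B},&
R_{LN}&\simeq-\partial_{u}\partial_{v}(h+a),\\
R_{LL}&\simeq-\partial_{v}^{2}a,&
R_{LA}&\simeq-\tfrac12e^{-h}q_{AB}\partial_{v}^{2}b^{B},&
R_{NN}&\simeq-\partial_{u}^{2}a.
\end{aligned}\label{principal}
\end{equation}

By a \emph{collision} we mean a metric (\ref{dn}) near the origin with $w$ continuous, and smooth up to the boundary in each of Regions I--IV. These are the quadrants of $(u,v)$, numbered as in Section II. The fronts $u=0$ and $v=0$ meet in the collision surface $S$. Square brackets denote the jump across a front, future side minus past side.

Derivatives tangent to a front do not jump across it. Hence only $\partial_{u}^{2}w$ and $\partial_{v}^{2}w$ contain delta functions, and these enter the curvature with continuous coefficients. By (\ref{principal}) the singular part of the Ricci tensor is
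\begin{equation}
\Ric_{\rm sing}=-[\uth]\,\delta(u)\,du^{2}-[\theta]\,\delta(v)\,dv^{2}+2[\omega_{A}]\,\delta(v)\,dv\,\pi^{A}.\label{sing}
\end{equation}
This is the null junction formula of \cite{BI,Jez} in the present gauge. The curvature components $R_{NANB}$ and $R_{LALB}$ contain $-[\uchi_{AB}]\delta(u)$ and $-[\chi_{AB}]\delta(v)$, whose trace-free parts are the impulsive gravitational waves. For $d=2$ the \emph{amplitude} of the wave on $v=0$ is the jump of the complex shear $\frac12(\chi_{11}-\chi_{22})+i\chi_{12}$ in an orthonormal frame. The amplitude on $u=0$ is defined in the same way from $\uchi$.

A \emph{marking} of a spacetime at $p$ is a parametrized spacelike surface $S$ of codimension two through $p$, together with future null normals $l,n$ satisfying $g(l,n)=-1$. Its \emph{corner data} are $(q,\theta,\uth,\omega)$, where the expansions refer to $l$ and $n$, and $\omega=-g(\nabla l,n)$.

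A marking determines coordinates (\ref{dn}) as follows. The geodesics tangent to $n$ and $l$, with affine parameters $u$ and $v$, generate the hypersurfaces $v=0$ and $u=0$. Each parameter is extended off its hypersurface as a solution of the eikonal equation. The $x^{A}$ are carried first along the generators of $v=0$ and then along those of $u={\rm const}$. In this \emph{normal gauge}
\begin{equation}
h=0\ \text{ on }uv=0,\qquad b=0\ \text{ on }v=0.\label{normal}
\end{equation}
The coordinates are analytic when the metric and the marking are. We call the quadrants $u,v\leq0$ and $u,v\geq0$, taken near $p$, the past and future wedges of $S$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $(M^{\pm},g^{\pm})$ be analytic four-dimensional spacetimes with $\Ric(g^{\pm})=\Lambda^{\pm}g^{\pm}$. Choose points $p^{\pm}\in M^{\pm}$, a real number $\epsilon$, and nonzero complex numbers $\alpha_{0},\beta_{0}$. There is a collision, analytic in each region, with the following properties.}

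\emph{(i) Region I is isometric to the past wedge of a spacelike surface through $p^{-}$, and Region IV to the future wedge of a spacelike surface through $p^{+}$. The origin corresponds to $p^{\pm}$.}

\emph{(ii) With $\Lambda=\Lambda^{+}$ in Region IV and $\Lambda=\Lambda^{-}$ elsewhere,}
\begin{equation}
\Ric=\Lambda g+\sigma_{1}\delta(u)\,du^{2}+\sigma_{2}\delta(v)\,dv^{2}\label{ric}
\end{equation}
\emph{as distributions. On $u=0$,}
\begin{equation}
e^{a}\sigma_{1}=2\epsilon\,e^{a}|_{S}-(\Lambda^{+}-\Lambda^{-})\,\Theta(v)\int_{0}^{v}e^{a}\,dv',\label{sigma}
\end{equation}
\emph{and $\sigma_{2}$ is given on $v=0$ by the same formula with $u$ in place of $v$.}

\emph{(iii) The two impulsive waves have amplitudes $\alpha_{0}$ and $\beta_{0}$ at the origin.}

\emph{In particular, take $M^{-}$ flat, $\Lambda^{+}=0$ and $\epsilon=0$. Then the arbitrary analytic vacuum spacetime $M^{+}$ is produced at $p^{+}$ by a collision in flat space with $\Ric=0$ everywhere, fronts included.}

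\medskip
We first find the collision surface, then the incoming waves, and finally join the four regions.

\subsection{The collision surface}

We need one surface in each of $M^{\pm}$, with matching corner data but different shears. This resembles Bonnet's problem of isometric surfaces with equal mean curvature, and we use Cartan's method of moving frames \cite{Car}. The field equations play no part in this step.

\medskip\noindent\textbf{Lemma 1.} \emph{There are analytic markings of $M^{\pm}$ at $p^{\pm}$, with common parameters $x^{A}$, such that}
\begin{equation}
q^{+}=q^{-},\qquad\omega^{+}=\omega^{-},\qquad\theta^{+}=\theta^{-}-2\epsilon,\qquad\uth^{+}=\uth^{-}-2\epsilon,\label{match}
\end{equation}
\emph{and the complex shears of $\chi^{+}-\chi^{-}$ and $\uchi^{+}-\uchi^{-}$ at the origin are $\alpha_{0}$ and $\beta_{0}$.}

\medskip\noindent\emph{Proof.} Let $\mathcal{F}^{\pm}$ be the bundles of frames $(l,n,e_{1},e_{2})$ in which $l,n$ are future null vectors with $g(l,n)=-1$, and $e_{1},e_{2}$ are orthonormal and orthogonal to them. Put $e=e_{1}+ie_{2}$ and let $dp$ be the displacement of the base point. On either bundle the forms
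\begin{gather*}
\lambda=g(dp,l),\quad\nu=g(dp,n),\quad\phi=g(dp,e),\quad P=g(\nabla l,e),\quad Q=g(\nabla n,e),\\
\Gamma=\omega+i\rho=-g(\nabla l,n)+i\,g(\nabla e_{1},e_{2})
\end{gather*}
make up a coframe of ten real forms. We have $\nabla l=\omega l+\re(\bar{P}e)$, $\nabla n=-\omega n+\re(\bar{Q}e)$ and $\nabla e=-i\rho e+Ql+Pn$. Modulo $\lambda$ and $\nu$, the structure equations are therefore
\begin{equation}
\begin{aligned}
d\lambda&\equiv\re(P\wedge\bar\phi),&d\nu&\equiv\re(Q\wedge\bar\phi),&d\phi&\equiv-i\rho\wedge\phi,\\
d\Gamma&\equiv\bar{P}\wedge Q+C_{0}\,\phi\wedge\bar\phi,\quad&dP&\equiv\bar\Gamma\wedge P+C_{1}\,\phi\wedge\bar\phi,\quad&dQ&\equiv-\Gamma\wedge Q+C_{2}\,\phi\wedge\bar\phi,
\end{aligned}\label{structure}
\end{equation}
where the $C_{j}$ are curvature components. Along a surface with normals $l,n$ we have $\lambda=\nu=0$ and $q=\phi\bar\phi$. There $P$ equals $\frac12\theta\phi$ plus the complex shear of $\chi$ times $\bar\phi$, and $Q$ is given in the same way by $\uchi$.

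Consider the 24-dimensional manifold $\mathcal{F}^{-}\times\mathcal{F}^{+}\times\mathbb{C}^{2}$, with coordinates $(\alpha,\beta)$ on the last factor. We omit the superscript on the forms of $\mathcal{F}^{-}$. Impose the Pfaffian system of twelve real equations
\begin{equation}
\begin{gathered}
\lambda=\nu=\lambda^{+}=\nu^{+}=0,\qquad\phi^{+}=\phi,\qquad\Gamma^{+}=\Gamma,\\
P^{+}=P+\alpha\bar\phi-\epsilon\phi,\qquad Q^{+}=Q+\beta\bar\phi-\epsilon\phi .
\end{gathered}\label{pfaff}
\end{equation}
An integral surface on which $\phi\wedge\bar\phi\neq0$ projects to two marked surfaces satisfying (\ref{match}), with shear differences $\alpha$ and $\beta$. It suffices to find one through a point with base points $p^{\pm}$ and $(\alpha,\beta)=(\alpha_{0},\beta_{0})$.

Put $D\alpha=d\alpha-(\omega-2i\rho)\alpha$ and $D\beta=d\beta+(\omega+2i\rho)\beta$. The twelve real forms contained in $\phi,\Gamma,P,Q,D\alpha,D\beta$ complete those of (\ref{pfaff}) to a coframe. We differentiate (\ref{pfaff}) using (\ref{structure}). Modulo (\ref{pfaff}), the derivative of $\phi^{+}-\phi$ vanishes. Those of $\lambda^{+}$ and $\nu^{+}$ equal those of $\lambda$ and $\nu$, because $\phi\wedge\bar\phi$ is imaginary. Exactly eight real two-forms remain:
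\begin{equation}
\begin{gathered}
\re(P\wedge\bar\phi),\qquad\re(Q\wedge\bar\phi),\\
\bar{P}\wedge(\beta\bar\phi-\epsilon\phi)-Q\wedge(\bar\alpha\phi-\epsilon\bar\phi)+C_{0}'\,\phi\wedge\bar\phi,\\
D\alpha\wedge\bar\phi+\epsilon\,\omega\wedge\phi+C_{1}'\,\phi\wedge\bar\phi,\qquad
D\beta\wedge\bar\phi-\epsilon\,\omega\wedge\phi+C_{2}'\,\phi\wedge\bar\phi .
\end{gathered}\label{two}
\end{equation}
The $C_{j}'$ are analytic functions whose values will not matter.

At the chosen point let $\xi$ be the vector that is annihilated by (\ref{pfaff}) and by $\Gamma,P,Q,D\alpha,D\beta$, and has $\phi(\xi)=z$ with $|z|=1$. Its polar equations consist of (\ref{pfaff}) and the contractions of (\ref{two}) with $\xi$. Up to signs and multiples of $\phi,\bar\phi,\omega$, these contractions are
\begin{equation}
\re(\bar{z}P),\quad\re(\bar{z}Q),\quad(\beta_{0}\bar{z}-\epsilon z)\bar{P}-(\bar\alpha_{0}z-\epsilon\bar{z})Q,\quad\bar{z}D\alpha,\quad\bar{z}D\beta.\label{polar}
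\end{equation}
The first two vanish when $P=izt_{1}$ and $Q=izt_{2}$ with $t_{1},t_{2}$ real. The third then vanishes when $(\beta_{0}\bar{z}^{2}-\epsilon)t_{1}+(\bar\alpha_{0}z^{2}-\epsilon)t_{2}=0$. The eight real forms (\ref{polar}) are thus independent if and only if
\begin{equation}
\im\left[(\alpha_{0}\bar{z}^{2}-\epsilon)(\beta_{0}\bar{z}^{2}-\epsilon)\right]\neq0.\label{nonchar}
\end{equation}
The left side is a trigonometric polynomial in $\arg z$. Its highest harmonic $\im(\alpha_{0}\beta_{0}\bar{z}^{4})$ is nonzero, so we can choose $z$ to satisfy (\ref{nonchar}).

The polar equations now have rank $12+8$. This is the largest possible rank, so it is the same for all nearby integral lines. The equations determine $P,Q,D\alpha,D\beta$ and leave $\phi$ and $\Gamma$ free. Hence they have a solution $\xi'$ with $\phi(\xi')=iz$, and $\xi,\xi'$ span an integral plane on which $\phi\wedge\bar\phi\neq0$.

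We apply the Cartan--K\"ahler theorem in the following form (\cite{EDS}, Chapter III, Corollary 2.3). For an analytic Pfaffian system of constant rank, an integral plane that contains a line with locally constant polar rank is tangent to an analytic integral surface. This is the required surface. $\square$

\subsection{The incoming waves}

Regions II and III lie to the future of one front and to the past of the other. The usual theorem for smooth characteristic data \cite{Ren} does not reach such regions, and here analyticity is used a second time. Analytic characteristic problems for $\Lambda=0$ were treated in \cite{Fr,CN}. We prove the version that we need, which holds in any dimension.

\medskip\noindent\textbf{Lemma 2.} \emph{Prescribe analytic values of $w$ on $u=0$ and on $v=0$ that agree on $S$, with $q$ positive definite. Suppose that $R_{LL}=R_{LA}=0$ on $u=0$ and $R_{NN}=0$ on $v=0$. Then for each constant $\Lambda$ there is a unique analytic metric (\ref{dn}) with these values and with $\Ric=\Lambda g$, defined on a full neighbourhood of the origin.}

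\medskip\noindent\emph{Proof.} Put $E=\Ric-\Lambda g$. By (\ref{principal}), the equations $E_{AB}=E_{NA}=E_{LN}=0$ can be solved for the mixed derivatives:
\begin{equation}
\partial_{u}\partial_{v}w=G(u,v,x,\,w,\,\partial w,\,\partial_{A}\partial w).\label{goursat}
\end{equation}
Here $G$ is analytic, and $\partial$ stands for all first derivatives. Subtracting $w|_{u=0}+w|_{v=0}-w|_{S}$, we may assume that the unknown vanishes on $uv=0$. It then vanishes on $S$ together with the derivatives that occur in $G$.

Expand in powers of $(u,v)$. Equation (\ref{goursat}) gives the terms of degree $j+2$ from those of degree at most $j+1$. There is therefore a unique formal solution, whose Taylor coefficients are polynomials with nonnegative coefficients in those of $G$.

Take a majorant $G^{*}$ of $G$ that depends on $u,v$ only through $t=u+v$. Replace $G$ by $G^{*}$, and both $\partial_{u}$ and $\partial_{v}$ by $\partial_{t}$. The result is a Cauchy--Kovalevskaya system for $\partial_{t}^{2}w^{*}$. With zero Cauchy data it has an analytic solution $w^{*}(t,x)$ with nonnegative Taylor coefficients. The function $w^{*}(u+v,x)$ solves (\ref{goursat}) with $G^{*}$ in place of $G$, and its values on $uv=0$ have nonnegative coefficients. By induction on $j$ it majorizes the formal solution, which therefore converges.

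The components $E_{LL}$, $E_{LA}$ and $E_{NN}$ remain. They do not enter the trace of $E$, so that trace vanishes and the Bianchi identity gives $\nabla^{i}E_{ij}=0$. The $L$, $A$ and $N$ components of this identity express $\partial_{u}E_{LL}$, $\partial_{u}E_{LA}$ and $\partial_{v}E_{NN}$ linearly and homogeneously through the three remaining components and their $x^{A}$-derivatives. Since $g_{LL}=g_{LA}=g_{NN}=0$, the hypothesis says that $E_{LL}=E_{LA}=0$ on $u=0$ and $E_{NN}=0$ on $v=0$. Thus, if all three vanish to order $j$ in $(u,v)$, they vanish to order $j+1$. By induction and analyticity, $E=0$. $\square$

\subsection{The four regions}

We now prove Theorem 1. Write $g^{\pm}$ in the normal gauges of the markings of Lemma 1, and call the metric functions $w^{\pm}$. By (\ref{normal}) and (\ref{match}) they agree on $S$. Both satisfy the constraints in Lemma 2, since these do not involve the cosmological constant.

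\paragraph{Region I:} $(u<0,\ v<0)$. We take $w=w^{-}$.

\paragraph{Region II:} $(u>0,\ v<0)$. We take the solution given by Lemma 2, with $\Lambda=\Lambda^{-}$, that equals $w^{-}$ on $u=0$ and $w^{+}$ on $v=0$.

\paragraph{Region III:} $(u<0,\ v>0)$. We take the solution, again with $\Lambda=\Lambda^{-}$, that equals $w^{+}$ on $u=0$ and $w^{-}$ on $v=0$.

\paragraph{Region IV:} $(u>0,\ v>0)$. We take $w=w^{+}$.

\medskip
The resulting metric is continuous and satisfies (i) and (\ref{normal}). In each region $\Ric=\Lambda g$, so it remains to evaluate (\ref{sing}).

On $S$ the quantities $\chi$ and $\omega$ are computed from $w|_{u=0}$, and $\uchi$ from $w|_{v=0}$. Region II therefore has $(\chi^{-},\omega^{-},\uchi^{+})$ there, and Region III has $(\chi^{+},\omega^{+},\uchi^{-})$. At $S$, on both halves of the front $u=0$, we obtain $[\uchi]=\uchi^{+}-\uchi^{-}$. On both halves of $v=0$ we obtain $[\chi]=\chi^{+}-\chi^{-}$ and $[\omega]=0$. This proves (iii), and shows that $[\theta]$ and $[\uth]$ start from the value $-2\epsilon$.

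Along $u=0$ the fields $q,\theta,\omega$ are the same on both sides, and $h=0$. Subtracting the two copies of (\ref{cross}) gives
\begin{equation}
\partial_{v}[\uth]+\theta[\uth]=(\Lambda^{+}-\Lambda^{-})\Theta(v).\label{tr1}
\end{equation}
Along $v=0$ the fields $q$ and $\uchi$ are the same on both sides, $N=\partial_{u}$ and $\uom=-\omega$. Since $R_{NA}=0$ on both sides, the mirror image of (\ref{dam}) gives $\partial_{u}[\omega]+\uth[\omega]=0$. Hence $[\omega]=0$ on the whole front. The mirror image of (\ref{cross}) then gives
\begin{equation}
\partial_{u}[\theta]+\uth[\theta]=(\Lambda^{+}-\Lambda^{-})\Theta(u).\label{tr2}
\end{equation}
Equation (\ref{sing}) now yields (\ref{ric}), with $\sigma_{1}=-[\uth]$ and $\sigma_{2}=-[\theta]$. Integrating (\ref{tr1}) and (\ref{tr2}) with the factor $e^{a}$ gives (\ref{sigma}) and completes the proof. $\square$

\medskip
By the uniqueness in Lemma 2, $g^{+}$ is the only analytic solution with constant $\Lambda^{+}$ that takes the boundary values supplied by Regions II and III. The incoming waves therefore determine the outcome.

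\subsection{The cosmological constant}

Take $M^{-}$ flat and $\Lambda^{+}$ arbitrary. For $\epsilon>0$ both densities in (\ref{ric}) are positive near $S$. Every analytic Einstein space is thus produced by two null dust shells of positive energy, accompanied by gravitational waves. This extends the de Sitter and anti de Sitter examples of \cite{HM} to spaces with no symmetry and arbitrary Weyl curvature.

Equation (\ref{sigma}) describes the exchange of energy. A positive $\Lambda^{+}$ drains the shells after they cross. For negative $\Lambda^{+}$ we may even take $\epsilon=0$. The incoming waves are then purely gravitational, and shells of positive energy appear after the collision.

\section{Plane fronts and higher dimensions}

We say that a vacuum spacetime is \emph{produced at} $p$ if the future wedge of some spacelike surface through $p$ is Region IV of a collision with $\Ric=0$ and flat Region I, with $p$ at the origin. The collision need not be analytic.

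Let $\mathcal{N}_{m}$ be the set of $m$-jets (Taylor polynomials of degree $m$) at the origin of smooth vacuum metrics in the normal gauge. The proof below parametrizes $\mathcal{N}_{m}$ by an open subset of a Euclidean space, and shows that each element is the jet of an analytic vacuum metric.

\medskip\noindent\textbf{Theorem 2.} \emph{For $D\geq5$ and all sufficiently large $m$, the jets of the metrics that are produced at the origin lie in a subset of $\mathcal{N}_{m}$ of measure zero. The same holds for $D=4$ if at least one of the two fronts bounding Region I is required to be a null hyperplane.}

\medskip\noindent\emph{Proof.} We compare dimensions. Let $J_{m}=\binom{m+d}{d}$, the number of coefficients in the $m$-jet of a function on $S$.

In the normal gauge, prescribe the corner data on $S$ and the conformal metric $\hat{q}=e^{-2a/d}q$ on both fronts. Equation (\ref{ray}) and its mirror image are ordinary differential equations for $a$. Equation (\ref{dam}) determines $\omega$, and hence $b$, on $u=0$. For analytic data Lemma 2 then gives a vacuum metric.

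All these equations, and (\ref{goursat}), are of second order in $w$. Their Taylor recursions, which hold for smooth solutions too, determine the $m$-jet of $w$ smoothly from the $m$-jets of $q|_{S}$ and $\hat{q}$ and the $(m-1)$-jets of $\theta,\uth,\omega$ on $S$. Conversely these jets can be read off from that of $w$, so they are coordinates on $\mathcal{N}_{m}$. Let $r_{m}$ be the number of independent coefficients of $\ln\hat{q}$ that carry a positive power of $u$ or $v$. Then
\begin{equation}
\dim\mathcal{N}_{m}\geq\left(\tfrac12d(d+1)+d+2\right)J_{m-1}+r_{m}.\label{dimN}
\end{equation}

Suppose that a metric with jet $j\in\mathcal{N}_{m}$ is produced at the origin. The collision surface gives a second marking. By (\ref{sing}), applied from Region I to II and from II to IV, its corner data equal those of a marked surface in Minkowski space. This equality survives a common change of parameters and a common rescaling $(l,n)\to(e^{\varphi}l,e^{-\varphi}n)$. After a Poincar\'e transformation we may therefore assume that the Minkowski surface is a graph $y^{\pm}=f^{\pm}(x)$ over its tangent plane, where $y^{\pm}$ are null coordinates and $dy^{+}(l)=1$. The required jets of its corner data depend smoothly on the $(m+1)$-jets of $f^{\pm}$. The $m$-jet of the metric in the second marking is thus a smooth function of at most $2J_{m+1}+r_{m}$ parameters.

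To recover $j$ we describe the original marking in the coordinates of the second one. We give the $(m+1)$-jet of its embedding, the $m$-jet of one nonzero component of $l$, and the choice of which null normal is $l$. This takes at most $(d+3)J_{m+1}$ further parameters.

No higher derivatives are needed. The $m$-jets of $l$ and $n$ follow algebraically. The geodesic equation then gives the $(m+1)$-jets of the two parametrized fronts. The equations
\[
g(\nabla u,\nabla u)=g(\nabla v,\nabla v)=g(\nabla u,\nabla x^{A})=0
\]
are of first order, and are noncharacteristic on the fronts that carry their data. Together with the $m$-jet of the metric they give the $(m+1)$-jets of $u,v,x^{A}$, and these give $j$. Each step is a smooth map.

It follows that $j$ lies in a countable union of smooth images of manifolds of dimension at most
\begin{equation}
(d+5)J_{m+1}+r_{m}.\label{dimZ}
\end{equation}
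For $d\geq3$ we have $\frac12d(d+1)+d+2>d+5$, and $J_{m+1}/J_{m-1}\to1$ as $m\to\infty$. So (\ref{dimZ}) is less than (\ref{dimN}) for large $m$, and the images have measure zero.

For $d=2$ both coefficients equal $7$. If one front is a null hyperplane, it contains the tangent plane of $S$ and must be $y^{+}=0$ or $y^{-}=0$. Then one of $f^{\pm}$ vanishes identically, the coefficient in (\ref{dimZ}) drops to $6$, and the same conclusion follows. $\square$

\section{Conclusion and discussion}

For analytic vacuum and Einstein spaces in four dimensions, the question raised in \cite{HM} has an affirmative local answer. In vacuum, gravitational waves alone suffice. Theorem 1 applies at every regular point of the Kerr, Tomimatsu--Sato and Weyl metrics. This includes the static exterior of the $\gamma$-metric, which the range $|\eta|<1$ of (\ref{gamma}) does not cover. It also applies to metrics with no Killing vector. Since $M^{-}$ need not be flat, a single collision can turn any analytic vacuum geometry into any other.

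The outcome does not identify its origin, because the two amplitudes can be chosen freely. The fronts are more restricted. By Theorem 2 both must be curved for a generic outcome, so incoming plane waves cannot give a general matter-free construction. The same theorem shows that the result does not extend to higher dimensions.

The construction in Section II covers a whole interaction region, whereas Theorem 1 is local. As in the Schwarzschild and Kerr collisions, an open piece of the spacetime is produced, and the rest is identified by analytic continuation. We have not estimated the size of this piece, and we have not treated matter other than null dust and a cosmological constant. Analyticity enters both lemmas, and it remains open whether every smooth vacuum metric can be produced in the same way.

\end{document}
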